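\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Takahasi Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takahasi's theorem on ascending chains of subgroups of bounded rank is shown to hold in an Artin group if and only if the group is coherent. In particular, it holds in a graph group exactly when the graph is chordal. The problem is also settled for braid groups, mapping class groups and automorphism groups of free groups. One direction comes from a combination theorem for groups acting on trees which needs neither acylindricity nor coherence. The other comes from a square complex with three vertices. We also bound the periods of all endomorphisms of a finitely generated linear semigroup in characteristic zero by a single constant.
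\end{abstract}

\section{Introduction}

The following chain condition is due to Takahasi and, independently, to Higman.

\begin{theorem}[\cite{Tak,Hig}]
In a free group, every ascending chain of subgroups of bounded rank is stationary.
\end{theorem}

The \emph{rank} $\rk(G)$ of a group $G$ is the least size of a generating set. Ara\'ujo, Silva and Sykiotis \cite{ASS} call $G$ a \emph{Takahasi group} if the same chain condition holds in $G$. They proved it for finite extensions of Takahasi groups, and for finite graphs of virtually polycyclic groups with finite edge groups. Shusterman \cite{Shu} proved it for limit groups. Bering, Heikamp, Kohav, Lazarovich and Munro \cite{BHKLM}, continuing \cite{BeL}, recently proved it for all compact $3$-manifold groups.

Branco, Gomes and Silva \cite{BGS} carried the condition over to semigroups. For completely simple and Clifford semigroups they reduced it to the maximal subgroups, so that the question returns to groups. They also proved it for every monoid with a length-preserving presentation, which includes all trace monoids and all Artin monoids. In this paper we decide it for the groups defined by these last presentations.

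Let $\Gamma$ be a finite simple graph whose edges are labelled by integers $m\geq2$. The \emph{Artin group} $A(\Gamma)$ is generated by the vertices, with a relation $aba\cdots=bab\cdots$, both sides of length $m$, for each edge $\{a,b\}$ labelled $m$. We call an edge \emph{large} if $m>2$. If there are no large edges, $A(\Gamma)$ is a \emph{graph group}, or right-angled Artin group. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. A group is \emph{coherent} if its finitely generated subgroups are finitely presented. We write $F_n$ for the free group of rank $n$.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $A(\Gamma)$ is a Takahasi group;
\item[(ii)] $A(\Gamma)$ is coherent;
\item[(iii)] $\Gamma$ is chordal, no complete subgraph has two large edges, and the endpoints of a large edge never have two non-adjacent common neighbours;
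\item[(iv)] $A(\Gamma)$ contains neither $F_2\times F_2$ nor a finitely generated free subgroup which is conjugate to a proper subgroup of itself.
\end{itemize}
\end{theorem}

The equivalence of (ii) and (iii) is the theorem of Gordon \cite{Gor} and Wise \cite{Wis}, due to Droms \cite{Dro} for graph groups. It is not used in proving the other equivalences.

The positive half of Theorem \ref{main} follows from a general result. If a group $K$ acts on a tree $T$, we write $T^K$ for its fixed subtree. All actions are without inversions.

\begin{theorem}\label{tree}
Let $G$ act on a tree $T$, and suppose that:
\begin{itemize}
\item[(T1)] the vertex stabilizers are Takahasi groups;
\item[(T2)] for some $p\geq1$, every subgroup which fixes an edge has rank at most $p$;
\item[(T3)] the strictly decreasing chains of subtrees of the form $T^K$ $(K\leq G)$ which contain an edge have bounded length.
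\end{itemize}
Then $G$ is a Takahasi group.
\end{theorem}

The closest earlier result is \cite[Theorem C]{BHKLM}. It concerns acylindrical splittings with finitely generated abelian edge groups, and assumes that $G$ is coherent and has bounded torsion. Theorem \ref{tree} replaces these assumptions by (T2) and (T3). This matters here because the natural splittings of Artin groups are usually not acylindrical.

The negative half rests on the following construction. Let $C_n$ be the cycle of length $n$ with all labels $2$.

\begin{theorem}\label{cycle}
For every $n\geq5$, the graph group $A(C_n)$ contains a finitely generated free subgroup $H$ and an element $t$ such that $H$ is a proper subgroup of $tHt\inv$.
\end{theorem}

In a related direction, Kazachkov \cite{Kaz} has recently constructed finitely generated free subgroups of graph groups with undecidable membership problem. We do not use his construction.

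In \cite{ASS} and \cite{BGS} the chain condition serves to bound the periods of an endomorphism. Theorem \ref{main} closes that route for most Artin groups, but for linear groups and semigroups the conclusion survives, in a uniform version. Endomorphisms are written on the right, $\Fix(\p)$ is the set of fixed points of $\p$, and $\Per(\p)=\bigcup_{k\geq1}\Fix(\p^k)$.

\begin{theorem}\label{per}
Let $S$ be a finitely generated semigroup of matrices over a field of characteristic zero. Then there is $M\geq1$ such that $\Per(\p)=\Fix(\p^M)$ for every $\p\in\End(S)$.
\end{theorem}

We assume familiarity with Bass--Serre theory \cite{Ser} and with nonpositively curved square complexes \cite{HW}. Section \ref{sec:trees} proves Theorem \ref{tree}, and Section \ref{sec:graph} proves Theorem \ref{cycle}. Section \ref{sec:artin} deduces Theorem \ref{main} and its corollaries. Section \ref{sec:per} deals with periodic points.

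\section{Groups acting on trees}\label{sec:trees}

Let $G$ and $T$ satisfy (T1)--(T3). We may assume that $T$ has an edge. By (T2), edge stabilizers satisfy the ascending chain condition on all subgroups. Subdividing every edge once preserves the hypotheses, so we also assume that $G$ preserves the bipartition of $T$.

We use foldings of graphs of groups, as in \cite{BF,KWM}. The idea of counting edges with weights comes from the accessibility theorems of Linnell \cite{Lin}, Weidmann \cite{Wei} and Hill \cite{Hil}. We need to control the ranks of the vertex groups as well, so we give a complete argument.

If $K\leq G$ fixes an edge, let $d(K)$ be the largest $\ell$ for which there is a chain
\[
T^K=T^{K_0}\supsetneq T^{K_1}\supsetneq\dots\supsetneq T^{K_\ell}
\]
whose last term contains an edge, and put $w(K)=3^{d(K)}$. If $K$ fixes no edge, put $w(K)=0$. The \emph{weight} $w(K)$ depends only on $T^K$ and is invariant under conjugation. By (T3), $W=w(\{1\})$ is finite.

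\begin{lemma}\label{weight}
Suppose that $E$ fixes an edge and is contained in both $B$ and $C$. Then:
\begin{itemize}
\item[(i)] $w(B)\leq w(E)$, and $w(B)\leq w(E)/3$ if $T^B\neq T^E$;
\item[(ii)] if $T^B\neq T^E$ and $T^C\neq T^E$, then $w(B)+w(C)\leq w(E)-\frac13$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. Part (ii) follows from (i) and $w(E)\geq1$.
\end{proof}

If $H\leq G$ contains an element with no fixed vertex, then the union $T_H$ of the axes of such elements is the unique minimal $H$-invariant subtree. This applies to every finitely generated $H$ with no fixed vertex. We call a vertex $v$ of $T_H$, and its image in $H\backslash T_H$, \emph{inessential} if $v$ lies on exactly two edges of $T_H$ and its stabilizer $H_v$ fixes both. The other vertices are \emph{essential}.

\begin{proposition}\label{bound}
For every $r\geq1$ there is $M$ such that, whenever $H\leq G$ is generated by $r$ elements and fixes no vertex:
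\begin{itemize}
\item[(i)] $\rk(H_v)\leq M$ for every vertex $v$ of $T$;
\item[(ii)] the degrees of the essential vertices of $H\backslash T_H$ add up to at most $M$.
\end{itemize}
\end{proposition}

\begin{proof}
If $E\leq H$ fixes an edge, its \emph{closure} $\overline E$ is the group of all elements of $H$ which fix $T^E$ pointwise. Thus $T^{\overline E}=T^E$. We call $E$ \emph{closed} if $E=\overline E$. In that case every strictly larger subgroup of $H$ has a strictly smaller fixed subtree.

\medskip\noindent\emph{Diagrams.}
A \emph{diagram} is a finite connected graph $X$ with the following data:
\begin{itemize}
\item for each vertex $x$, a vertex $\hat x$ of $T_H$ and a subgroup $B_x\leq H$ fixing it;
\item for each oriented edge $y$ from $x$ to $x'$, an element $h_y\in H$ such that $\hat x$ and $h_y\hat x'$ are joined by an edge $\hat y$, and a subgroup $B_y\leq B_x\cap h_yB_{x'}h_y\inv$.
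\end{itemize}
For the opposite edge we require $h_{y\inv}=h_y\inv$ and $B_{y\inv}=h_y\inv B_yh_y$. So $X$ is a graph of groups. It has no loops, because $G$ preserves the bipartition. Evaluating a closed path $b_0y_1b_1\cdots y_kb_k$ as $b_0h_{y_1}b_1\cdots h_{y_k}b_k$ gives a homomorphism $\pi_1(X)\to H$, and we require it to be onto. The vertices $\hat x$ define an equivariant map from the Bass--Serre tree of $X$ to $T_H$.

Two adjustments change nothing of substance. For $y$ starting at $x$ and $b\in B_x$, we may replace $(h_y,B_y)$ by $(bh_y,bB_yb\inv)$. For $g\in H$, we may replace $(\hat x,B_x)$ by $(g\hat x,gB_xg\inv)$ and $(h_y,B_y)$ by $(gh_y,gB_yg\inv)$ for all $y$ starting at $x$. An adjustment at the end of $y$ lets us assume $h_y=1$.

Let $R(X)$ be the maximum of $p$ and the ranks of the groups $B_x$. Put
\[
c(X)=\sum_y w(B_y)-\sum_x w(B_x),
\]
where each unoriented edge is counted once. Choose a rooted spanning tree and compare each vertex other than the root with the edge leading to it. By Lemma \ref{weight}(i),
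\begin{equation}\label{lower}
c(X)\geq -W.
\end{equation}

An edge $y$ starting at $x$ is \emph{full at $x$} if $B_y=B_x$. A \emph{matching} assigns each unoriented edge whose group is not closed to an endpoint at which it is full, distinct edges being assigned to distinct vertices. A vertex which receives an edge has a group which fixes an edge of $T$ and is not closed.

To begin, take generators $g_1,\dots,g_r$ of $H$, a vertex $v$ of $T_H$, and paths of positive length in $T_H$ from $v$ to each $g_iv$. These define a diagram on a subdivided bouquet of $r$ circles, in which we take every vertex group and edge group to be the normal subgroup $\overline{\{1\}}$. It has the empty matching, $R=p$ and $c=(r-1)W$.

\medskip\noindent\emph{Moves.}
Suppose that we have a diagram with a matching. Each of the following moves preserves the image of $\pi_1(X)$, and so produces a diagram.

\smallskip\noindent\emph{Move 1.}
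Suppose that $y$ goes from $x$ to $x'$, that $h_y=1$, and that the stabilizer $C$ of $\hat y$ in $B_x$ is strictly larger than $E=B_y$. Replace $B_y$ by $C$ and $B_{x'}$ by $\langle B_{x'},C\rangle$. Note that $y$ was not full at $x$.
\begin{itemize}
\item[(1a)] Suppose that $B_{x'}=E$. Then $c$ is unchanged, and the new vertex group $C$ has rank at most $p$. If $E$ is not closed, then $y$ was assigned to $x'$. If $E$ is closed, then nothing was assigned to $x'$. In both cases we can assign $y$ to $x'$ if $C$ is not closed, and we still have a matching.
\item[(1b)] Suppose that $B_{x'}\neq E$. Then $y$ was full at neither end, so $E$ is closed. Hence $T^C$ and $T^{B_{x'}}$ both differ from $T^E$. By Lemma \ref{weight}(ii), $c$ drops by at least $\frac13$.
\end{itemize}

The remaining moves are made only when Move 1 is impossible. Suppose that distinct edges $y_1,y_2$ go from $x$ to $x_1,x_2$ respectively, and that $\hat y_1\in B_x\hat y_2$. After an adjustment, $\hat y_1=\hat y_2$. Then $B_{y_1}$ and $B_{y_2}$ both equal the stabilizer $E$ of this edge in $B_x$.

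\smallskip\noindent\emph{Move 2.}
If $x_1\neq x_2$, adjust so that $h_{y_1}=h_{y_2}=1$. Identify $y_1$ with $y_2$ and $x_1$ with $x_2$, and give the new vertex the group $\langle B_{x_1},B_{x_2}\rangle$. If $E$ is not closed, then $y_1$ and $y_2$ were not both assigned to $x$, so some $y_i$ was assigned to $x_i$ and $B_{x_i}=E$.
\begin{itemize}
\item[(2a)] Suppose that $B_{x_i}=E$ for some $i$. We may take $i=2$, with $y_2$ assigned to $x_2$ if $E$ is not closed. If $E$ is closed, neither $y_2$ nor $x_2$ occurs in the matching. The new edge and vertex have the groups of $y_1$ and $x_1$, and take their places in the matching. The value of $c$ is unchanged.
\item[(2b)] Otherwise $E$ is closed. By Lemma \ref{weight}(ii), $c$ drops by at least $\frac13$.
\end{itemize}

\noindent\emph{Move 3.}
If $x_1=x_2$, adjust so that $h_{y_1}=1$. Then $h_{y_2}$ fixes $\hat x_1$. Delete $y_2$ and adjoin $h_{y_2}$ to $B_{x_1}$. Since $w(B_{x_1})\leq w(E)$, the value of $c$ does not increase. The first Betti number of the graph drops by one.

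\medskip\noindent\emph{Restoring the matching.}
Moves (1a) and (2a) keep a matching and do not increase $R$. We call (1b), (2b) and Move 3 \emph{costly}. A costly move at most doubles $R$. After it, cancel the assignments to the vertices whose groups were changed or merged. At most two edges are now neither closed nor assigned: in (1b), the edge $y$ and the edge assigned to $x'$; in the other two moves, the edges assigned to $x_1$ and $x_2$.

We \emph{close} each of these edges. That is, we replace its group by the closure, and adjoin the closure to the groups at both endpoints. If an endpoint has an edge $y'$ assigned to it, we cancel that assignment, close $y'$, and continue in the same way at the other endpoint of $y'$. This defines at most four walks, each stopping at the first vertex to which no edge is assigned. When they have stopped we have a matching again.

Closing an edge changes no fixed subtree, so $c$ is unchanged. A vertex group which fixes an edge still does so, and has rank at most $p$. Any other vertex can only be the last vertex of a walk, so its group gains at most $4p$ generators. Thus a costly move and its repair replace $R$ by at most $2R+4p\leq 6R$.

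\medskip\noindent\emph{The final diagram.}
By \eqref{lower}, there are at most $3rW$ moves of types (1b) and (2b). No move increases the first Betti number, so Move 3 occurs at most $r$ times. Move (2a) reduces the number of edges. A sequence of moves (1a) is finite, by the ascending chain condition in the edge stabilizers. So we reach a diagram $X$ which admits no move, and
\[
R(X)\leq 6^{r(3W+1)}p,\qquad c(X)\leq(r-1)W.
\]

The absence of moves says exactly that the map from the Bass--Serre tree of $X$ to $T_H$ is locally injective. It is therefore injective. Its image is $H$-invariant, so it is onto. The kernel of $\pi_1(X)\to H$ acts trivially on the tree, so it lies in a vertex group and is trivial. Hence $X$ is the quotient graph of groups $H\backslash T_H$. This proves (i) for $v\in T_H$. For any other $v$, the group $H_v$ fixes the first edge from $v$ towards $T_H$, and (T2) applies.

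For (ii), write $c(X)=\sum_x\kappa(x)$, where
\[
\kappa(x)=\frac12\sum_{y\text{ starting at }x}w(B_y)-w(B_x).
\]
If $y$ is not full at $x$, then $B_x$ does not fix $\hat y$, and so $w(B_x)\leq w(B_y)/3$. An inessential vertex has $\kappa=0$. Let $x$ be essential, of degree $k$. If $k=1$, its edge is not full at $x$ by minimality, so $\kappa(x)\geq\frac16$. If $k=2$, one of its edges is not full at $x$, so $\kappa(x)\geq\frac13$. If $k\geq3$, then $\kappa(x)\geq(k-2)/2$. In all cases $\kappa(x)\geq k/6$, so the sum in (ii) is at most $6(r-1)W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $H_1\leq H_2\leq\cdots$ be subgroups of rank at most $r$, with union $H$. Suppose first that every $H_i$ fixes a vertex. By (T3), the decreasing sequence of nonempty trees $T^{H_i}$ is stationary. So $H$ fixes a vertex, and (T1) applies.

Otherwise we may assume that no $H_i$ fixes a vertex. Take $M$ from Proposition \ref{bound}. For each vertex $v$, the chain of stabilizers $(H_i)_v$ has rank at most $M$. By (T1), its union $H_v$ is finitely generated.

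We claim that $Y=H\backslash T_H$ is finite. Note that $T_H=\bigcup_iT_{H_i}$. An essential vertex of $T_H$ either lies on three edges of $T_H$, or lies on an edge which its stabilizer moves. So it is essential in $T_{H_i}$ for large $i$. Edges in distinct $H$-orbits lie in distinct $H_i$-orbits. Hence the degrees of the essential vertices of $Y$ add up to at most $M$.

All other vertices of $Y$ have degree $2$. If $Y$ were infinite, it would therefore contain a ray of inessential vertices. An edge of this ray lies in the image of an axis. That image is finite. But it cannot turn back at an inessential vertex, so it follows the ray forever, a contradiction.

Thus $H$ is the fundamental group of a finite graph of finitely generated groups. It is finitely generated, and the chain is stationary.
\end{proof}

A subgroup $E\leq V$ is \emph{root-closed} if $g^k\in E$ implies $g\in E$, for all $g\in V$ and $k\geq1$.

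\begin{corollary}\label{root}
Let $G$ be the fundamental group of a finite graph of Takahasi groups. Suppose either that the edge groups are finite, or that they are virtually polycyclic and root-closed in the adjacent vertex groups. Then $G$ is a Takahasi group.
\end{corollary}

\begin{proof}
Conditions (T1) and (T2) hold for the Bass--Serre tree. Given a chain as in (T3), the pointwise stabilizers of its terms form a strictly increasing chain $K_0<K_1<\dots<K_\ell$ inside one edge stabilizer, and the terms are the trees $T^{K_j}$. This settles the case of finite edge groups.

In the second case, suppose that $K_j$ has finite index in $K_{j+1}$. If $K_{j+1}$ fixes a vertex $v$ and $K_j$ fixes an edge at $v$, then $K_{j+1}$ fixes that edge by root-closure. As $T^{K_j}$ is connected, we get $T^{K_j}=T^{K_{j+1}}$, which is false. So the Hirsch length increases at each step, and $\ell$ is bounded.
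\end{proof}

Condition (T3) cannot be dropped from Theorem \ref{tree}: the group $\langle a,t\mid tat\inv=a^2\rangle$ satisfies (T1) and (T2) and contains $\ZZ[\frac12]$. Nor can (T2) be dropped. The group $F_2\times F_2$ acts on a tree with all stabilizers equal to one factor, and we show next that it is not a Takahasi group.

\section{Graph groups}\label{sec:graph}

We start with $A(C_4)=F_2\times F_2$. This case is a simple use of Mihailova's fibre products, and may well be known.

\begin{proposition}\label{square}
The group $F_2\times F_2$ is not a Takahasi group.
\end{proposition}

\begin{proof}
The Baumslag--Solitar group $L=\langle a,t\mid ta^2t\inv=a^3\rangle$ has a surjective endomorphism $\psi$ which is not injective. Let $\theta:F_2\to L$ be the natural map, and let $N_k$ be the kernel of $\theta\psi^k$. Then $N_1<N_2<\cdots$ strictly. By Tietze transformations, $L$ has a presentation with three relators on any pair of generators. So $N_k$ is the normal closure of three elements $u_1,u_2,u_3$. The subgroup
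\[
H_k=\{(f,g)\in F_2\times F_2: fN_k=gN_k\}
\]
is generated by the diagonal and the three elements $(u_i,1)$. Hence $H_1<H_2<\cdots$ is a strictly ascending chain of subgroups of rank at most $5$.
\end{proof}

For longer cycles we use a height function in the manner of Bestvina and Brady \cite{BB}. It produces an ascending chain, and an action on the affine line shows that the chain is strict.

\begin{proof}[Proof of Theorem \ref{cycle}]
Kim and Koberda \cite{KK} showed that $A(C_6)$ embeds in $A(C_5)$, so we may assume $n\geq6$. Choose pairwise non-adjacent vertices $p_i$ $(i\in\ZZ/3)$ of $C_n$. Removing them leaves three nonempty arcs $L_i$, which we number so that $p_i$ lies between $L_{i-1}$ and $L_i$.

\medskip\noindent\emph{The complex.}
Let $Y$ be the square complex with vertex set $\ZZ/3$ and the following oriented edges:
\begin{itemize}
\item a loop $a_j$ at $j$, labelled $a$, for each $j$ and each $a\in L_0\cup L_1\cup L_2$;
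\item an edge $e_{ji}$ from $j$ to $i$ whenever $j\neq i$, labelled $p_i$ if $j=i-1$ and $p_i\inv$ if $j=i+1$.
\end{itemize}
Its squares express the relations
\begin{align}
a_jb_j&=b_ja_j &&\text{for adjacent $a,b$ in one arc,}\label{sq1}\\
a_je_{ji}&=e_{ji}a_i &&\text{for $a$ adjacent to $p_i$ and $j\neq i$.}\label{sq2}
\end{align}
The labels define a map from $Y$ to the Salvetti complex of $A(C_n)$. At each vertex of $Y$, distinct half-edges read distinct letters. Two half-edges whose letters come from adjacent vertices of $C_n$ span a corner of a square, because no two of the $p_i$ are adjacent. So the map is a local isometry, and $\pi_1(Y,0)$ embeds in $A(C_n)$ (see \cite{HW}).

\medskip\noindent\emph{The chain.}
Let $\widehat Y$ be the infinite cyclic cover with vertices $(j,m)\in\ZZ/3\times\ZZ$ in which every oriented edge raises the \emph{height} $m$ by one. Each square of $\widehat Y$ has a unique lowest corner, and rises by two from it.

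The edges rising from $(j,m)$ are lifts of the loops $a_j$ and of the two edges $e_{ji}$ with $i\neq j$. They correspond to the vertices of $C_n$ other than $p_j$. Two of them form the lowest corner of a square exactly when these vertices are adjacent. So the edges and squares rising from $(j,m)$ are arranged like the vertices and edges of the \emph{path} $C_n-p_j$.

Let $\widehat Y[\ell,m]$ be the subcomplex of cells whose vertices have heights between $\ell$ and $m$. Suppose that $\ell\leq m-2$, and consider a vertex of height $\ell$. The rising edge at an end of its path lies in just one square of $\widehat Y[\ell,m]$, so we can collapse that square. Continuing along the path, we remove all cells rising from the vertex, and the vertex itself. Thus $\widehat Y[\ell,m]$ collapses to $\widehat Y[\ell+1,m]$, and so to $\widehat Y[m-1,m]$. The latter is a connected graph with $6$ vertices and $3(n-1)$ edges. It follows that for $m\geq1$ the group
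\[
\Phi_m=\pi_1\bigl(\widehat Y[-\infty,m],(0,0)\bigr)
\]
is free of rank $3n-8$.

Let $H_m$ be the image of $\Phi_m$ in $\pi_1(Y,0)$. Fix $a\in L_0$, and let $t$ be the class of the loop $a_0$. The deck transformation which raises heights by one gives
\begin{equation}\label{chain}
H_m\leq H_{m+1}=tH_mt\inv.
\end{equation}
The images of $\Phi_1$ in $\Phi_1,\Phi_2,\dots$ are finitely generated free groups, each a quotient of the preceding one. Their ranks are eventually constant. Free groups of finite rank are Hopfian, so the quotient maps are eventually isomorphisms. The direct limit of these images is $H_1$, which is therefore free of finite rank.

\medskip\noindent\emph{Strictness.}
Let $f_{j,i}\in\{0,1,2\}$ be the residue of $i-j$ modulo $3$. Then
\[
f_{j,i}-f_{j,i-1}=\begin{cases}-2&\text{if }j=i,\\ 1&\text{if }j\neq i.\end{cases}
\]
We associate an affine map of $\QQ$ to each edge of $Y$, composing maps from left to right:
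\begin{itemize}
\item to $b_j$, where $b\in L_i$, the map with slope $-2$ which fixes $f_{j,i}$;
\item to $e_{ji}$, the map which sends $f_{j,i-1}$ to $f_{i,i-1}$ and $f_{j,i}$ to $f_{i,i}$.
\end{itemize}
The second map also has slope $-2$. Relation \eqref{sq1} holds because its two loops receive the same map. In \eqref{sq2}, the letter $a$ lies in $L_{i-1}$ or $L_i$. So the map of $e_{ji}$ sends the fixed point of $a_j$ to the fixed point of $a_i$, and the relation holds. We obtain a homomorphism $\theta$ from $\pi_1(Y,0)$ to the affine group of $\QQ$.

Every oriented edge has slope $-2$, so loops which lift to loops in $\widehat Y$ are sent to translations. Thus $H_1\theta$ is a finitely generated subgroup $D$ of $(\QQ,+)$. For $b\in L_1$, the element $a_0b_0\inv$ lies in $H_1$. Its image is nontrivial, because the maps of $a_0$ and $b_0$ have different fixed points. Hence $D$ is infinite cyclic. Finally, $(tH_1t\inv)\theta=\frac12D\neq D$. By \eqref{chain}, $H=H_1$ is a proper subgroup of $tHt\inv$.
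\end{proof}

\section{Artin groups}\label{sec:artin}

A set of vertices of $\Gamma$ is \emph{spherical} if the associated Coxeter group is finite. Two disjoint sets \emph{commute} if every vertex of one is joined to every vertex of the other by an edge labelled $2$. A nonempty set is \emph{irreducible} if it is not the union of two nonempty commuting sets. We need the following known facts.

\begin{itemize}
\item[(A1)] If $\Delta$ is an induced subgraph of $\Gamma$, then $A(\Delta)$ embeds naturally in $A(\Gamma)$ \cite{Lek}. If the vertex set of $\Gamma$ is spherical, this subgroup is root-closed \cite{CGGW}.
\item[(A2)] The Artin group $D_m$ of a single edge labelled $m>2$ has infinite cyclic centre. The quotient by the centre is $\ZZ/2*\ZZ/m$ for odd $m$, and $\ZZ*\ZZ/\frac m2$ for even $m$. In particular, $D_m$ contains $F_2$.
\item[(A3)] Let $\Gamma^*$ be the graph whose vertices are the irreducible spherical sets, two being joined by an edge labelled $2$ if one contains the other or if they commute. Jankiewicz and Schreve \cite{JS} proved that $A(\Gamma^*)$ embeds in $A(\Gamma)$ if no spherical set has three elements, and also if $A(\Gamma)$ is of spherical type with no factor of type $E_6$, $E_7$ or $E_8$.
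\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
As recalled in the introduction, (ii) and (iii) are equivalent.

\smallskip\noindent(iii) $\Rightarrow$ (i).
Since $\Gamma$ is chordal, its maximal complete subgraphs can be arranged as the vertices of a tree in such a way that those containing any given vertex of $\Gamma$ span a subtree \cite{Gav}. By (A1) and the defining presentation, $A(\Gamma)$ is the fundamental group of the corresponding tree of groups. The vertex groups are the $A(K)$, and the edge groups are the $A(K\cap K')$.

Each $K$ has at most one large edge. So $A(K)$ is $\ZZ^k$ or $D_m\times\ZZ^k$, and is of spherical type. By (A2), its centre $Z$ is finitely generated and $A(K)/Z$ is virtually free or trivial. Given an ascending chain of bounded rank in $A(K)$, its images in $A(K)/Z$ are stationary by Corollary \ref{root}, and its intersections with $Z$ are stationary. So the chain is stationary, and $A(K)$ is a Takahasi group.

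If $K\neq K'$, maximality gives non-adjacent vertices $c\in K$ and $d\in K'$. They lie outside $K\cap K'$ and are adjacent to all its vertices, so $K\cap K'$ has no large edge. Thus the edge groups are free abelian of finite rank. They are root-closed in the adjacent vertex groups by (A1). Corollary \ref{root} now gives (i).

\smallskip\noindent(i) $\Rightarrow$ (iv).
Subgroups of Takahasi groups are Takahasi groups, so Proposition \ref{square} excludes $F_2\times F_2$. If $H$ is finitely generated and $H<tHt\inv$, then the groups $t^kHt^{-k}$ form a strictly ascending chain of constant rank.

\smallskip\noindent(iv) $\Rightarrow$ (iii).
Suppose that (iii) fails. By Theorem \ref{cycle}, it suffices to find $A(C_n)$ in $A(\Gamma)$ for some $n\geq4$.

Suppose first that $\Gamma$ has an induced subgraph $\Delta$ which is a cycle of length at least $4$, or a triangle with at least two large edges. Either $\Delta$ has no spherical set with three elements, or it is of type $A_3$, $B_3$ or $H_3$. So (A3) applies to $\Delta$. No vertex of $\Delta$ commutes with a large edge. Therefore the vertices and the large edges of $\Delta$ induce in $\Delta^*$ the cycle obtained from $\Delta$ by subdividing each large edge. This cycle has length at least $4$, and we are done by (A1).

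Otherwise $\Gamma$ is chordal and no triangle has two large edges. Then either a complete subgraph on four vertices has two disjoint large edges and all its other labels are $2$, or a large edge commutes with two non-adjacent vertices. Accordingly, $A(\Gamma)$ contains $D_m\times D_{m'}$ or $D_m\times F_2$. By (A2), it contains $F_2\times F_2=A(C_4)$.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(i)] A graph group is a Takahasi group if and only if its graph is chordal.
\item[(ii)] The braid group $B_n$ is a Takahasi group if and only if $n\leq3$.
\item[(iii)] The mapping class group of an orientable surface of genus $g$ with $k$ punctures is a Takahasi group if and only if $3g-3+k\leq1$.
\item[(iv)] $\Aut(F_n)$ is a Takahasi group if and only if $n\leq1$, and $\Out(F_n)$ if and only if $n\leq2$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i) and (ii) are cases of Theorem \ref{main}. In (iii) and (iv), the groups claimed to be Takahasi groups are finite or virtually free. We show that the others contain $A(C_5)$.

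If $3g-3+k\geq2$, the surface contains an essential sphere with five holes or torus with two holes. Hence it contains five curves whose disjointness graph is $C_5$. High powers of their Dehn twists generate $A(C_5)$, by Koberda's theorem \cite{Kob}.

The preceding proof embeds $A(C_5)$ in $B_4$. As $A(C_5)$ has trivial centre, it embeds in the quotient of $B_4$ by its centre, which is a subgroup of $\Aut(F_2)$ \cite{DFG}. Finally, $\Aut(F_2)$ embeds in $\Aut(F_n)$ for $n\geq2$ and in $\Out(F_n)$ for $n\geq3$.
\end{proof}

Combining Theorem \ref{main} with \cite[Theorems 2.12 and 2.14]{BGS} gives the corresponding statement for semigroups.

\begin{corollary}
Let $S$ be a completely simple or Clifford semigroup whose maximal subgroups are Artin groups. Then $S$ satisfies Takahasi's condition in its variety if and only if all its maximal subgroups are coherent.
\end{corollary}

We do not know which Coxeter groups are Takahasi groups, even in the right-angled case.

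\section{Periodic points}\label{sec:per}

The proof of Theorem \ref{per} adapts the $p$-adic method used to bound cycles of polynomial maps (see \cite{Pez}). For automorphism groups, the use of two primes goes back at least to Bass and Lubotzky \cite{BaL}. The point here is that the orbit of a generating tuple need not be periodic, and the endomorphism need not be invertible. We write $\ZZ_p$ for the $p$-adic integers.

\begin{lemma}\label{padic}
Let $f:\ZZ_p^N\to\ZZ_p^N$ be a polynomial map with coefficients in $\ZZ_p$, and put $C=((p^N)!)^2$. For every $j\geq1$, every orbit of $f$ is eventually periodic modulo $p^j$, with period dividing $Cp^{j-1}$.
\end{lemma}

\begin{proof}
The $(p^N)!$-th power of any map $\FF_p^N\to\FF_p^N$ is idempotent. Apply this first to the reduction of $f$, and then to the Jacobian matrix of $f^{(p^N)!}$ at a fixed point modulo $p$. We find that the given orbit contains a point $x$ which is fixed modulo $p$ by $g=f^C$, and at which the Jacobian matrix $J$ of $g$ is idempotent modulo $p$.

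We show by induction on $j$ that some point of the $g$-orbit of $x$ is fixed modulo $p^j$ by $u=g^{p^{j-1}}$. This holds for $j=1$. Let $y$ be such a point, and write $u(y)=y+p^jb$. The Jacobian matrix of $u$ at $y$ is congruent to $J$ modulo $p$, so
\[
u(y+p^jz)\equiv y+p^j(b+Jz)\pmod{p^{j+1}}.
\]
It follows that $u^k(y)\equiv y+p^j(b+(k-1)Jb)\pmod{p^{j+1}}$ for all $k\geq1$. Hence $u^p$ fixes $u(y)$ modulo $p^{j+1}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
Let $s=(s_1,\dots,s_m)$ be a tuple of $d\times d$ matrices generating $S$, and put $N=md^2$. By Cassels' embedding theorem \cite{Cas}, the ring generated by their entries embeds in $\ZZ_p$ for infinitely many primes $p$. Choose two such primes $p$ and $q$, and let $C_p$ and $C_q$ be the constants of Lemma \ref{padic}.

Let $\p\in\End(S)$, and write $s_i\p=w_i(s)$ for words $w_i$. These words define a polynomial map $f$ in $N$ variables with integer coefficients, and $s\p^k=f^k(s)$ for all $k$. If $a=v(s)\in S$, where $v$ is a word, then $a\p^k=v(f^k(s))$.

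Suppose that $a$ has period $e$. Choose $j$ so that $a,a\p,\dots,a\p^{e-1}$ are distinct modulo $p^j$. By Lemma \ref{padic}, $e$ divides $C_pp^{j-1}$. In the same way, $e$ divides $C_qq^{j'-1}$ for some $j'$. Hence $e$ divides $M=C_pC_q$, which does not depend on $a$ or $\p$.
\end{proof}

Theorem \ref{per} applies to all graph groups, since they are linear over $\ZZ$. This includes those which are not Takahasi groups, and those in which periodic subgroups need not be finitely generated \cite{RSS}. It also shows that, for linear semigroups in characteristic zero, the chain condition can be removed from \cite[Theorem 3.6]{BGS}.

\begin{corollary}
Let $S$ be a finitely generated semigroup of matrices over a field of characteristic zero, and let $\p\in\End(S)$. If $\Fix(\p^k)$ is finitely generated for every $k\geq1$, then so is $\Per(\p)$. Any bound for the ranks of the fixed point subsemigroups of the endomorphisms of $S$ also bounds the ranks of their periodic point subsemigroups.
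\end{corollary}

We do not know whether Theorem \ref{per} holds in positive characteristic.

\end{document}
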